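\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title[Uniqueness for the Lane--Emden system in convex planar domains]{Uniform uniqueness of positive solutions of the Lane--Emden system in convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\DD{\mathbb{D}}
\def\D{\Delta}
\def\O{\Omega}
\def\de{\partial}
\def\e{\varepsilon}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\n{\mathfrak{n}}
\def\dd{\mathsf{d}}
\def\pa{\mathsf{a}}
\def\pb{\mathsf{b}}
\def\PP{\mathsf{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We show that the Lane--Emden system has exactly one positive solution in every bounded convex planar domain, provided its two exponents are comparable and exceed a threshold which does not depend on the domain. The solution is nondegenerate, and the boundary need not be smooth. We also obtain sharp estimates for the height and the energy of solutions, in which the domain enters only through its inradius.
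\end{abstract}

\maketitle

\section{Introduction}

Let $\O\subset\R^2$ be a bounded convex domain. This paper is about the number of classical solutions $(u,v)\in[C^2(\O)\cap C(\overline\O)]^2$ of
\begin{equation}\label{LE}
\begin{cases}
-\D u=v^p,\quad u>0&\text{in }\O,\\
-\D v=u^q,\quad v>0&\text{in }\O,\\
u=v=0&\text{on }\de\O.
\end{cases}
\end{equation}
The system is invariant under $(u,v)\mapsto(\lambda^\alpha u(\lambda\cdot),\lambda^\beta v(\lambda\cdot))$, where
\[
\alpha=\frac{2(p+1)}{pq-1},\qquad\beta=\frac{2(q+1)}{pq-1}.
\]

For $p=q$ one has $u=v$, and \eqref{LE} is the Lane--Emden equation. Dancer \cite{Dan} found nonconvex domains in which this equation has several solutions, and conjectured uniqueness in convex ones. In the plane, Lin \cite{Lin} proved uniqueness of the least energy solution, and De Marchis, Grossi, Ianni and Pacella \cite{DGIP} proved uniqueness for $p\ge p_0(\O)$. The planar conjecture has just been settled by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} for smooth domains, and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT} for all convex domains.

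These last two proofs match the value and the gradient of a solution with those of a translated and dilated ground state. That has no counterpart for $p\ne q$, and the same question for the system is much less understood. Kamburov and Sirakov \cite{KS} proved that in a fixed smooth domain the solutions are bounded independently of the exponents as long as
\begin{equation}\label{comp}
K^{-1}\le p/q\le K,
\end{equation}
and that the bound may fail without \eqref{comp}. They deduced an energy bound in star-shaped domains. With these estimates, Chen, Li and Zou \cite{CLZ} obtained uniqueness in a smooth convex domain when $|p-q|\le\Lambda$ and $p\ge p_0(\O,\Lambda)$. Concentration for two large exponents is also the subject of the recent preprint \cite{GP}.

In such results the domain is fixed first, and the exponents are then taken large. To our knowledge, there was no superlinear pair $p\neq q$ for which uniqueness was known in all convex planar domains. Our main theorem provides an unbounded open set of such pairs, namely the whole regime \eqref{comp} outside a bounded set.

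\begin{theorem}\label{main}
For each $K\ge1$ there is $q_0=q_0(K)$ with the following property. If $q\ge q_0$ and \eqref{comp} holds, then \eqref{LE} has exactly one solution in every bounded convex domain $\O\subset\R^2$. This solution is nondegenerate: the problem
\begin{equation}\label{lin}
-\D\phi=pv^{p-1}\psi,\quad-\D\psi=qu^{q-1}\phi\quad\text{in }\O,\qquad\phi=\psi=0\quad\text{on }\de\O,
\end{equation}
has only the trivial classical solution.
\end{theorem}

The theorem rests on a version of the estimates of \cite{KS} which is sharp and independent of the domain. We write $r_\O$ for the inradius of $\O$.

\begin{theorem}\label{est}
Let $q\to\infty$ under \eqref{comp}. Then, uniformly over all bounded convex domains $\O\subset\R^2$ and all solutions of \eqref{LE},
\[
r_\O^\alpha\|u\|_{L^\infty}=e^{\frac p{p+q}}+o(1),\qquad r_\O^\beta\|v\|_{L^\infty}=e^{\frac q{p+q}}+o(1),
\]
\[
\frac{pq}{p+q}\,r_\O^{\alpha+\beta}\int_\O\nabla u\cdot\nabla v\,dx=4\pi e+o(1).
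\]
\end{theorem}

What we claim as new in Theorem \ref{est} is the uniformity, not the value of the limits in a fixed smooth domain. We also stress that Theorem \ref{main} falls short of the natural conjecture, which is uniqueness for all $pq>1$. Small exponents and unbounded ratios are not covered, and our proof gives no numerical value for $q_0$.

The obstacle to uniformity comes from long domains. In a fixed convex domain, large exponents are handled through two facts: the Robin function has a nondegenerate critical point, and the interaction function of several peaks has no critical point \cite{GT}. Both facts degenerate in a strip. In a nearly parallel domain of length $L$, the forces which keep a peak in place, or pull two peaks together, can be exponentially small in $L$. They then lie below the error of any expansion in $1/q$. There is also no a priori bound on the energy, so chains of peaks and concentration along curves have to be excluded.

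We therefore make no expansion of these forces. We work in the hyperbolic metric of $\O$ and look only at the outermost points of the set where the solution is large. A virial identity shows that each of them is an isolated peak. If there were two, the neck between them would be under tension. This contradicts an \emph{exact} Pohozaev inequality, centered at the intersection of the two supporting lines at the ends of a chord across the neck. That choice of center goes back to Lin \cite{Lin}, who used it for the linearized equation. We use it for \eqref{lin} as well, and replace Courant's nodal theorem, which is not available for the system, by a multipole expansion of the boundary flux. Lemma \ref{Linf} below is a localized form of the argument of \cite{KS}.

Theorem \ref{est} is proved in the next section. The last section treats \eqref{lin} and contains the proof of Theorem \ref{main}.

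\section{Proofs of the a priori estimates}

\subsection{Preliminaries}
Both theorems are proved by contradiction. We fix a sequence of convex domains, of exponents satisfying \eqref{comp} with $q\to\infty$, and of solutions. We omit the index and pass to subsequences freely. The positive constants $C,c$ do not depend on the index. Note that $\alpha,\beta\le C/q$. Put
\[
d\mu_1=v^p\,dx,\qquad d\mu_2=u^q\,dx,\qquad P=\frac{u^{q+1}}{q+1}+\frac{v^{p+1}}{p+1},
\]
and let $|\mu_i|$ be the total masses.

\medskip\noindent\emph{Integral identities.}
Let $G$ be the Green function of $\O$. By convexity, the potential $Gh$ of a bounded function lies in $H^2\cap H^1_0$ \cite[Theorem 3.2.1.2]{Gr}. It is also Lipschitz, by comparison with a parabola over each supporting line and the interior gradient estimate. For two such potentials $f,g$ set
\[
S(f,g)=\nabla f\otimes\nabla g+\nabla g\otimes\nabla f-(\nabla f\cdot\nabla g)I.
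\]
This matrix has zero trace. For every Lipschitz field $X$, the divergence theorem gives
\begin{equation}\label{rellich}
\int_{\de\O}(X\cdot\nu)f_\nu g_\nu=\int_\O\D f\,X\cdot\nabla g+\D g\,X\cdot\nabla f+S(f,g):DX.
\end{equation}
In particular, with $T=S(u,v)+PI$,
\begin{equation}\label{poh}
\int_{\de\O}(X\cdot\nu)u_\nu v_\nu=\int_\O T:DX.
\end{equation}
Inserting $u=G\mu_1$ and $v=G\mu_2$ in $\int X\cdot\nabla P=-\int P\dv X$, we also get
\begin{equation}\label{virial}
\iint\K_X\,d\mu_1d\mu_2=\int_\O P\dv X,\qquad\K_X(x,y)=-X(x)\cdot\nabla_xG-X(y)\cdot\nabla_yG.
\end{equation}

Suppose the line $\{x_1=0\}$ meets $\O$, and take supporting lines at the two ends of the resulting chord. If they are parallel, let $Y$ be the unit vector along them with $Y_1>0$. Otherwise they meet at a point $x^0$. After a reflection we may assume $x^0_1>0$, and we let $Y=(x^0-x)/|x^0|$.

\begin{lemma}\label{apex}
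We have $Y\cdot\nu\ge0$ on $\de\O\cap\{x_1>0\}$ and $Y\cdot\nu\le0$ on $\de\O\cap\{x_1<0\}$. If $\chi$ is Lipschitz, nondecreasing and zero on $(-\infty,0]$, then
\[
\int_\O\chi'(x_1)\,Y\cdot Te_1\,dx\ge0.
\]
\end{lemma}
\begin{proof}
The upper boundary is a concave graph. Its tangent at a point $x$ with $x_1>0$ lies below the upper supporting line to the right of $x$. Its tangent at a point with $x_1<0$ lies above that line on $\{x_1\ge0\}$. This gives the signs on the upper boundary. The lower boundary is symmetric, and vertical segments are clear. Now use \eqref{poh} with $X=\chi Y$. The left side is nonnegative, and $T:DX=\chi'\,Y\cdot Te_1+\chi P\dv Y$ with $\dv Y\le0$.
\end{proof}

\noindent\emph{Hyperbolic geometry.}
Let $\varphi:\DD\to\O$ be conformal, and let $R(\varphi(z))=|\varphi'(z)|(1-|z|^2)$ be the conformal radius. The metric $2|dx|/R$ has curvature $-1$. We denote its distance by $\varrho$, and its gradient and Laplacian by $\nabla_h$ and $\D_h$. Then $G=\frac1{2\pi}\log\coth\frac\varrho2$.

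Convexity means $\re(1+z\varphi''/\varphi')>0$. By the Herglotz formula there is a probability measure $\n$ on $\de\DD$ such that
\begin{equation}\label{herg}
\log\frac{\varphi'(z)}{\varphi'(0)}=-2\int\log(1-\bar\zeta z)\,d\n(\zeta),\qquad\text{so}\qquad\frac14\le\Big|\frac{\varphi'(z)}{\varphi'(0)}\Big|\le\frac1{(1-|z|)^2}.
\end{equation}
Set $\ell=\log R$, so that $\D_h\ell=-1$. Along the unit speed geodesic $s\mapsto\varphi(\tanh\frac s2)$,
\begin{equation}\label{ell}
\ell(s)=\ell(0)-\int\log(\cosh s-\re\zeta\,\sinh s)\,d\n(\zeta).
\end{equation}
Hence \emph{$\ell$ is $1$-Lipschitz and concave along geodesics}. The right side of \eqref{ell} is constant on an interval only if $\n=\frac12(\delta_1+\delta_{-1})$, which corresponds to a strip.

To \emph{center} at a point $x\in\O$ means to dilate and rotate so that $\varphi(0)=x$ and $\varphi'(0)=1$, and to pull everything back by $\varphi$. The equations become $-\D u=Wv^p$ and $-\D v=Wu^q$ in $\DD$, with $W=|\varphi'|^2$. Moreover $R^\alpha,R^\beta\to1$ locally uniformly.

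We also use strip coordinates $z=\tanh\frac{s+it}2$, $|t|<\frac\pi2$, where the direction of the $s$-axis can be chosen freely. The distance from $(s,t)$ to the point $(L,0)$ satisfies $\cosh\varrho=\cosh(s-L)/\cos t$. The functions $e^{\pm s}\cos t$ are Poisson kernels, and
\begin{equation}\label{green}
G=\frac1{4\pi}\log\frac{\cosh(s-s')+\cos(t+t')}{\cosh(s-s')-\cos(t-t')}=\frac{1+o(1)}\pi e^{-|s-s'|}\cos t\cos t',
\end{equation}
where the second equality holds uniformly as $|s-s'|\to\infty$. In particular $\de_sG>0$ for $s<s'$.

We measure the local size of the solution by
\[
\bar u(x)=\int e^{-\varrho(x,y)}d\mu_1(y),\qquad\bar v(x)=\int e^{-\varrho(x,y)}d\mu_2(y),
\]
and write $\bar u,\bar v$ for the values at the center. We have $\pi u(x)\ge\bar u(x)\ge e^{-\varrho(0,x)}\bar u$. For compact $E\subset\DD$, the Green formula gives
\begin{equation}\label{loc}
\mu_1(E)+\|u\|_{L^3(E)}+\|\nabla u\|_{L^{3/2}(E)}\le C_E\,\bar u,
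\end{equation}
and likewise for $v$.

\medskip\noindent\emph{The active set.}
The functions $\tilde u=R^\alpha u$ and $\tilde v=R^\beta v$ are scale invariant, and $-\D_hu=\frac14R^{-\alpha}\tilde v^p$. Let
\[
w=\max(\tilde u,\tilde v),\qquad\A=\{w\ge1/2\}.
\]
The set $\A$ is a compact subset of $\O$. We call its points \emph{active}.

\begin{lemma}\label{Linf}
We have $w\le C$ in $\O$.
\end{lemma}
\begin{proof}
Let $M=\max\tilde u$ and $N=\max\tilde v$. Center at a point where $\tilde u=M$. In $B_{1/2}$ we have $u\le M(1+C/q)$ and $|\D u|\le CN^p$. We use the Harnack inequality
\[
\sup_{B_\rho}f\le C\big(f(0)+\rho^2\|\D f\|_{L^\infty(B_{2\rho})}\big),\qquad f\ge0\text{ in }B_{2\rho},
\]
with $f=M(1+C/q)-u$ and $\rho^2=\min\{\frac1{16},\frac M{qN^p}\}$. It gives $u^q\ge cM^q$ in $B_\rho$. The Green formula for $v(0)$ yields the first of the inequalities
\begin{equation}\label{MN}
N\ge cM^q\rho^2\log\frac1\rho,\qquad M\ge cN^p\rho'^2\log\frac1{\rho'},\qquad\rho'^2=\min\Big\{\frac1{16},\frac N{pM^q}\Big\}.
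\end{equation}
The second follows by symmetry.

Suppose the lemma fails. We may assume $M^q\ge N^p$, so $M\to\infty$. If $\rho=1/4$, then $N\ge cM^q\ge cN^p$, which bounds $N$ and $M$. So $\rho^2=M/(qN^p)$, and $N^{p+1}\ge cM^{q+1}/q$. Hence $\log(1/\rho)\ge cq\log M$. Since $N\le M^{q/p}$, we also have $\rho'^2=N/(pM^q)$ and $\log(1/\rho')\ge cq\log M$. The product of the inequalities \eqref{MN} now gives $1\ge c\log^2M$, a contradiction.
\end{proof}

We call a function $D$ \emph{admissible} in two cases: if $e^{-D}$ is a positive multiple of a Poisson kernel, or if $D+D_0$ is the distance to a geodesic, for some constant $D_0\ge1$. In both cases $|\nabla_hD|=1$ and $\D_hD\ge3/4$ in $\{D>0\}$. In the first case this holds everywhere.

\begin{lemma}\label{barrier}
The set $\A$ is not empty. If $D_1,D_2$ are admissible and $\min(D_1,D_2)\le0$ on $\A$, then $w\le C(e^{-D_1/3}+e^{-D_2/3})$ in $\O$.
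\end{lemma}
\begin{proof}
First fix one solution and a point $x_0$, and let $b=e^{-\varrho(x_0,\cdot)/2}$. Then $-\D b\ge R^{-2}b$ away from $x_0$, while $-\D(u+v)\le C_0(u+v)$ for some $C_0$. The maximum principle in a thin boundary layer shows that $w/b$ is bounded near $\de\O$.

Let $B=e^{-D_1/3}+e^{-D_2/3}$ and $O=\{D_1>0,\,D_2>0\}$. By the above, $w/B\to0$ at $\de\O$. In $O$, for large $q$,
\[
\D_h(R^{-\alpha}B)\le\Big(\alpha-\frac14+\big(\alpha+\tfrac13\big)^2\Big)R^{-\alpha}B\le-\frac18R^{-\alpha}B,
\]
and the same holds with $\beta$. Suppose $\tau=\sup_Ow/B$ is attained in $O$, say by $\tilde u$. At that point $\tilde v^p\le2^{1-p}\tau B$, so
\[
0\le\D_h(\tau R^{-\alpha}B-u)\le\tau R^{-\alpha}B\,(2^{-p-1}-\tfrac18)<0,
\]
which is absurd. So the supremum is attained outside $O$, where $B\ge1$ and Lemma \ref{Linf} applies. If $\A$ were empty, the same computation with $O=\O$ and a Poisson kernel would give a contradiction.
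\end{proof}

\begin{lemma}\label{epsreg}
Center at any point. Let $B\Subset\DD$ be a fixed disc with $p\mu_2(B)\le1$, and suppose $\bar v\to0$. Then $\|v^p\|_{L^2(\frac12B)}\le C2^{-p}$. If also $\bar u\to0$, then $u,v\to0$ uniformly in $\frac18B$. The same holds with the roles of $u$ and $v$ exchanged.
\end{lemma}
\begin{proof}
In $B$ write $v=h+f$, where $h$ is harmonic and $f=0$ on $\de B$. By \eqref{loc}, $h\le1/4$ in $\frac12B$. There $v\le\frac12e^{2f}$, so $v^{2p}\le4^{-p}e^{4pf}$. The Brezis--Merle inequality \cite{BM} states that
\[
\int_Be^{2\pi f/\mu_2(B)}\le2\pi(\operatorname{diam}B)^2,
\]
and the first claim follows. Together with \eqref{loc}, it gives $u\le C(\bar u+2^{-p})$ in $\frac14B$. If $\bar u\to0$, then $u^q\to0$ uniformly there, and hence $v\to0$ uniformly in $\frac18B$.
\end{proof}

In particular,
\begin{equation}\label{lower}
R^\alpha\bar u+R^\beta\bar v\ge c/q\qquad\text{on }\A.
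\end{equation}

\subsection{Outermost active points}
The next proposition needs no bound on the energy of the solution, and no information on the far part of the active set other than its position.

\begin{prop}\label{outer}
Center at an active point. Suppose that $\de_s\ell(0)\ge-o(1)$ and that, for each fixed $s_0$, eventually
\begin{equation}\label{E}
e^s\cos t\ge1-o(1)\ \text{ on }\A\cap\{s\le s_0\},\qquad w\le C(e^s\cos t)^{1/3}\ \text{ in }\{s\le s_0\}.
\end{equation}
Then $\nabla\ell(0)\to0$, and active points at bounded distance from $0$ converge to $0$. There are $m_1,m_2>0$ such that
\[
qu\to m_1G(0,\cdot),\qquad qv\to m_2G(0,\cdot)\qquad\text{in }C^1_{\rm loc}(\DD\setminus\{0\}),
\]
and $q\mu_i\to m_i\delta_0$, $q^2P\,dx\to\frac{m_1m_2}{4\pi}\delta_0$ vaguely.
\end{prop}

\begin{proof}
\emph{Step 1. Tails.}
Fix $s_0$, and let $Q$ be the compact set $\{s\le s_0,\ e^s\cos t\ge1/2\}$. Write $\varrho=\varrho(0,\cdot)$. On $\{s\le s_0\}\setminus Q$ we have $e^s\cos t\le Ce^{-\varrho}$, so $w\le\min\{\frac12,Ce^{-\varrho/3}\}$. Hence $\tilde u^q+\tilde v^p\le Ce^{-cq-6\varrho}$ there, and
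\begin{equation}\label{tail}
\int_{\{s\le s_0\}\setminus Q}e^{2\varrho}\,(d\mu_1+d\mu_2+P\,dx)\le Ce^{-cq}.
\end{equation}
Let $\lambda=1$ or $\lambda=q$, and suppose that $\lambda\bar u$ is bounded. Split $\mu_1$ into its parts in $Q$, in $\{s\le s_0\}\setminus Q$ and in $\{s>s_0\}$, and let $s_0\to\infty$. By \eqref{tail} and \eqref{green},
\begin{equation}\label{rep}
\lambda u\to G\sigma+b\,e^s\cos t\quad\text{in }L^1_{\rm loc},
\end{equation}
where $\sigma$ is the vague limit of $\lambda\mu_1$ and $b\ge0$. For $\lambda=1$ the limit is bounded, by Lemma \ref{Linf}, so $b=0$. Therefore
\begin{equation}\label{imp}
\mu_1\to0\text{ vaguely}\quad\Longrightarrow\quad\bar u\to0.
\end{equation}
The same statements hold for $v$ and $\mu_2$.

\medskip\noindent\emph{Step 2. We claim that $q(\bar u+\bar v)\le C$.}
By symmetry we may assume $\bar u\ge\bar v$. Suppose $q\bar u\to\infty$. Let $\dd$ be the hyperbolic distance to $\{s\ge s_0\}$, and take
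\[
X=\tanh^4(\dd)\,\nabla_h\dd=\nabla_h\Psi.
\]
The hyperbolic Hessian of $\Psi$ has eigenvalues $4\tanh^3\dd/\cosh^2\dd$ and $\tanh^5\dd$. Also $|\dv X|=|\D_h\Psi+2X\ell|\le C\tanh^3\dd$. If $\gamma$ is the geodesic from $x$ to $y$, of length $\varrho$, then
\[
\K_X(x,y)=\frac1{2\pi\sinh\varrho}\int_0^\varrho\nabla_h^2\Psi(\dot\gamma,\dot\gamma)\ge0.
\]
Keeping only the initial part of $\gamma$, of length $\min\{\varrho,\dd(x)/2\}$, we get $\K_X(x,y)\ge c\,\dd(x)^6e^{-\varrho(x,y)}$ for $x$ in a fixed compact set.

Let $\eta\in C_c^\infty(\DD)$ be a cutoff equal to $1$ on $Q$, and let $\chi=\eta\,\dd^3$. By \eqref{loc},
\[
\Big|\int\chi\,(u^{q+1}-v^{p+1})\,dx\Big|=\Big|\int\nabla\chi\cdot(u\nabla v-v\nabla u)\,dx\Big|\le C\bar u\bar v.
\]
Thus \eqref{virial}, \eqref{tail} and Lemma \ref{Linf} give
\[
\bar u\int\eta\,\dd^6d\mu_2\le\frac Cq\Big(\int\eta\,\dd^3d\mu_2+\bar u\bar v\Big)+Ce^{-cq}.
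\]
We use $\dd^3\le\tau\dd^6+1/\tau$, with $\tau$ a small multiple of $q\bar u$, and $\int\eta\,d\mu_2\le C\bar v$. This yields
\[
q\int\eta\,\dd^6d\mu_2\le\frac{C\bar v}{q\bar u^2}+C\bar v+o(1)=C\bar v+o(1).
\]
Since $s_0$ is arbitrary, $q\mu_2(E)\le C_E\bar v+o(1)$ for every compact $E$.

As $\bar v\le C$, we get $\mu_2\to0$ vaguely, and so $\bar v\to0$ by \eqref{imp}. But then $q\mu_2\to0$ vaguely. Lemma \ref{epsreg} gives $\mu_1\to0$ vaguely, hence $\bar u\to0$. By Lemma \ref{epsreg} again, the center is not active. This contradiction proves the claim.

\medskip\noindent\emph{Step 3. Balance of forces.}
Let $\sigma_i$ be the vague limit of $q\mu_i$. By Lemma \ref{epsreg}, $u$ and $v$ tend to zero uniformly near any point where one of the $\sigma_i$ has mass less than $1/(2K)$. Near such a point $u^q$ and $v^p$ are exponentially small. So $\sigma_1$ and $\sigma_2$ are purely atomic, with the same locally finite set of atoms. The atoms are exactly the limits of active points, and $qu,qv$ converge in $C^1$ away from them. Thus $0$ is an atom, and by \eqref{E} every other atom has $s>0$.

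Let $m_i=\sigma_i(\{0\})$, and let $m_0$ be the mass at $0$ of the limit of $q^2P\,dx$. By \eqref{rep}, the limits of $qu$ and $qv$ are $m_iG(0,\cdot)+H_i$, for $i=1,2$. Here $H_i$ is a nonnegative combination of $e^s\cos t$ and of Green functions with poles at the other atoms. So $\de_sH_i(0)>0$ unless $H_i=0$.

Let $B$ be a small disc around $0$ whose closure contains no other atom, and let $X$ be a holomorphic field. The kernel $\K_X$ extends continuously to $B\times B$. We repeat the derivation of \eqref{virial} in $B$, where the boundary term is exponentially small, and multiply by $q^2$. In the limit,
\[
m_1m_2\K_X(0,0)-X(0)\cdot\big(m_2\nabla H_1(0)+m_1\nabla H_2(0)\big)=m_0\lim\dv X(0).
\]
The divergence is the Euclidean one of $\O$. For $X=z$ we have $\K_X(0,0)=1/2\pi$ and $\dv X(0)=2$, so $m_1m_2=4\pi m_0$. For the infinitesimal isometry $X=1-z^2$ we have $\K_X=0$ and $\dv X=2X\ell$. So
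\[
m_2\,\de_sH_1(0)+m_1\,\de_sH_2(0)+2m_0\lim\de_s\ell(0)=0.
\]
All three terms are nonnegative. Hence $H_1=H_2=0$ and $\de_s\ell(0)\to0$. The isometry $X=i(1+z^2)$ now gives $\de_t\ell(0)\to0$.
\end{proof}

\subsection{There is only one peak}

\begin{prop}\label{one}
The hyperbolic diameter of $\A$ tends to zero.
\end{prop}
\begin{proof}
\emph{Step 1. The two ends.}
Let $L$ be the diameter. Choose strip coordinates in which it is attained at $(0,0)$ and $(L,0)$, and write $\ell'$ for the derivative along the axis. By concavity $\ell'(0)\ge\ell'(L)$. After exchanging the two points if necessary, $\ell'(0)\ge0$.

The set $\A$ lies in the balls of radius $L$ around both points. So $0\le s\le L$ on $\A$, and $\cos t\ge\cosh(L-s)/\cosh L\ge e^{-s}$ there. By Lemma \ref{barrier}, \eqref{E} holds. Proposition \ref{outer} shows that $\ell'(0)\to0$, and that $L\to0$ if $L$ is bounded.

Assume from now on that $L\to\infty$. Since $\ell'(L)\le o(1)$, Proposition \ref{outer} also applies at the other end, with the axis reversed. So $\ell'\to0$ uniformly on $[0,L]$. By \eqref{ell}, if we center at any point of this segment, then
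\begin{equation}\label{strip}
\n\to\tfrac12(\delta_1+\delta_{-1}).
\end{equation}

\medskip\noindent\emph{Step 2. We claim that $\cos t\ge c$ on $\A$.}
Let $\rho$ be the distance to the axis, so that $\cosh\rho=1/\cos t$. Let $D_0=\max_\A\rho$ be attained at $y$, and suppose $D_0\to\infty$. Consider the geodesic which goes from the axis to $y$ at a right angle. By \eqref{strip} and \eqref{ell}, the derivative of $\ell$ along it, at distance $1$ from the axis, tends to $-\tanh1$. By concavity, the derivative of $\ell$ at $y$ in the direction of the axis is eventually at least $1/2$.

Take strip coordinates $(s',t')$ centered at $y$ and pointing to the axis. For $s'\le s_0$ we have $\sinh\rho=\sinh(D_0-s')/\cos t'$, so
\[
e^{D_0-\rho}\le(1+o(1))\,e^{s'}\cos t'.
\]
Lemma \ref{barrier}, with $D_1=D_2=\rho-D_0$, gives \eqref{E} at $y$. Then $\nabla\ell(y)\to0$ by Proposition \ref{outer}, a contradiction.

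\medskip\noindent\emph{Step 3. The neck.}
Center again at $(0,0)$, and let $a$ be the least value of $s$ on $\A\cap\{s\ge1\}$. By Step 2 and Proposition \ref{outer}, $a\to\infty$. At each active point, one of $e^{-s}\cos t$ and $e^{s-a}\cos t$ is bounded below. Lemma \ref{barrier} therefore gives
\[
w\le\min\big\{\tfrac12,\,C(e^{-s/3}\cos t)^{1/3}\big\}\qquad\text{for }1\le s\le3a/4.
\]
In this middle region, the densities of $\mu_1$, $\mu_2$ and $P\,dx$ with respect to $ds\,dt$ are at most $Ce^{-cq-4s}$. By \eqref{green}, this part of $\mu_i$ has potential at most $Ce^{-cq-s}$ for $s\ge0$.

On the left, Proposition \ref{outer} and \eqref{tail} give $q\int_{\{s<1\}}e^s\cos t\,d\mu_i\to m_i$. On the right, put
\[
r_i=\frac1\pi\int_{\{s>3a/4\}}e^{-s}\cos t\,d\mu_i,\qquad r=r_1+r_2.
\]
The left part alone accounts for the limits in Proposition \ref{outer}, so $qr\to0$.

We also need a lower bound for $r$. Let $y$ be an active point with $s=a$. By Step 2, $R(y)\le Ce^a$, and $e^{-\varrho(y,\cdot)}\le Ce^{-|a-s|}\cos t$. So \eqref{lower} gives
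\[
\frac cq\,e^{-Ca/q}\le\bar u(y)+\bar v(y)\le C\Big(\frac{e^{-a}}q+e^ar\Big).
\]
Thus $qr\ge e^{-1.2a}$ eventually, and $s_1=-\frac12\log(qr)$ satisfies $s_1\to\infty$ and $s_1\le0.6a$.

Let $b_i=\lim r_i/r$, so that $b_1+b_2=1$. By \eqref{green} and elliptic estimates, the functions $qe^{s_1}u(s_1+s,t)$ and $qe^{s_1}v(s_1+s,t)$ converge to
\[
U_i=\Big(\frac{m_i}\pi e^{-s}+b_ie^s\Big)\cos t,\qquad i=1,2.
\]
The convergence is in $C^1$ on the closed rectangle $\{|s|\le3\}$. There the density of $q^2e^{2s_1}P\,dx$ tends to zero uniformly. For each $s$,
\begin{equation}\label{tension}
\int_{-\pi/2}^{\pi/2}(\de_sU_1\,\de_sU_2-\de_tU_1\,\de_tU_2)\,dt=-(m_1b_2+m_2b_1)<0.
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
Let $\Phi$ send $s+it$ to the point of $\O$ with strip coordinates $(s_1+s,t)$. After a similarity, which multiplies $T\,dx$ by a positive constant, we have $\Phi(0)=0$ and $\Phi'(0)=1$. By \eqref{strip} and \eqref{herg}, $\Phi'\to1$ in the interior, and $|\Phi'|\le C(\cos t)^{-1/2}$ for $|s|\le3$. So $\Phi$ converges uniformly to the identity on $\{|s|\le3\}$.

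It follows that $\O\cap\{|x_1|\le2\}$ lies in the image of this rectangle and converges to a piece of the strip. The supporting lines at $x_1=0$ become horizontal, so the field of Lemma \ref{apex} satisfies $Y\to e_1$ on that piece. The reflection which may be needed there does not change \eqref{tension}. Apply Lemma \ref{apex} with $\chi'=\mathbf 1_{(0,1)}$, normalize as in Step 3, and pass to the limit by dominated convergence. We find that the integral in \eqref{tension} is nonnegative, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{est}}\label{secpeak}
By Proposition \ref{one} and Lemma \ref{barrier}, Proposition \ref{outer} applies at any active point, for a suitable direction of the axis. Using the Poisson kernels of all boundary points in Lemma \ref{barrier}, we also get $w\le Ce^{-\varrho(0,\cdot)/3}$. Hence, outside any fixed disc around $0$, the densities $Wu^q$ and $Wv^p$ are at most $Ce^{-cq}$. So $q|\mu_i|\to m_i$, and the convergence of $qu$ and $qv$ holds in $C^1$ up to $\de\DD$.

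Let now $M=\max u$ and $N=\max v$. Since $q\mu_i\to m_i\delta_0$, both $qM^q$ and $pN^p$ tend to infinity. Thus $3/4\le M,N\le C$, and the maxima are attained at active points. From here on we center at a maximum point of $u$.

\medskip\noindent\emph{Step 1. The profile.}
Let $\e^2=M/(qN^p)$, so that $e^{-Cq}\le\e\to0$. As in Lemma \ref{Linf}, $u^q\ge cM^q$ in $B_\e$. Since $|\mu_2|\le C/q$, we get $M^q\le CN^p$. The reverse inequality is symmetric. So
\[
\hat\theta=\frac{pM^{q+1}}{qN^{p+1}}\to\theta\in(0,\infty).
\]
The functions $\hat U(y)=q(u(\e y)/M-1)$ and $\hat V(y)=p(v(\e y)/N-1)$ are nonpositive, with $\hat U(0)=0$, and
\[
-\D\hat U=W(1+\hat V/p)^p,\qquad-\D\hat V=\hat\theta\,W(1+\hat U/q)^q.
\]
The right sides are bounded. Their integrals over the rescaled disc are $q|\mu_1|/M\to2\pi\lambda_1$ and $p|\mu_2|/N\to2\pi\lambda_2$, which defines $\lambda_1$ and $\lambda_2$.

By the Harnack inequality, $\hat U$ is locally bounded, and $\hat V$ either is locally bounded or tends to $-\infty$ locally uniformly. In the second case $\hat U\to0$, which contradicts $\lambda_2<\infty$. So $(\hat U,\hat V)\to(U,V)$ in $C^2_{\rm loc}$, where
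\begin{equation}\label{liou}
-\D U=e^V,\qquad-\D V=\theta e^U\qquad\text{in }\R^2.
\end{equation}
The masses $\lambda_1'=\frac1{2\pi}\int e^V$ and $\lambda_2'=\frac\theta{2\pi}\int e^U$ satisfy $\lambda_i'\le\lambda_i$.

A solution of \eqref{liou} with finite masses is radially symmetric and decreasing about a common point \cite{CSW}. Here that point is the origin. Since $rU'\downarrow-\lambda_1'$ and $e^U$ is integrable, $\lambda_1'>2$. Likewise $\lambda_2'>2$. Integrating
\[
\big(r^2U'V'+r^2(e^V+\theta e^U)\big)'=2r(e^V+\theta e^U)
\]
gives $(\lambda_1'-2)(\lambda_2'-2)=4$. On the other hand, by Proposition \ref{outer},
\[
(1+o(1))|\mu_1||\mu_2|=4\pi\int P\le4\pi\Big(\frac Mq|\mu_2|+\frac Np|\mu_1|\Big),
\]
which means $(\lambda_1-2)(\lambda_2-2)\le4$. We conclude that
\begin{equation}\label{masses}
\lambda_i=\lambda_i'>2,\qquad\frac1{\lambda_1}+\frac1{\lambda_2}=\frac12.
\end{equation}

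\medskip\noindent\emph{Step 2. Decay.}
Let $f=-\D\hat U$. For $\e|y|\le1/2$, the Green formula gives
\[
\hat U(y)=\frac1{2\pi}\int\log\frac{|y'|}{|y-y'|}f(y')\,dy'+O(1).
\]
Given $\tau>0$, by \eqref{masses} there is $\rho$ such that eventually $\int_{|y'|>\rho}f\le2\pi\tau$. Let $|y|\ge2\rho$. The ball $B_\rho$ contributes at most $(\lambda_1-2\tau)\log(2\rho/|y|)$. On its complement we use $|y'|\le|y-y'|+|y|$ and $f\le C$, and get at most $\tau\log(1+|y|)+C$. So $\hat U\le-(\lambda_1-3\tau)\log|y|+C$, and similarly for $\hat V$.

For $|z|\ge1/2$ we have $u+v\le C(1-|z|)/q$. Together these bounds give a $\delta\in(0,1)$ such that $\pa=pWv^{p-1}$ and $\pb=qWu^{q-1}$ satisfy
\begin{equation}\label{decay}
\pa+\pb\le C\,\frac{\e^\delta(1-|z|)^4}{(\e+|z|)^{2+\delta}}\qquad\text{in }\DD.
\end{equation}

\medskip\noindent\emph{Step 3. The limits.}
By \eqref{decay}, $M=u(0)=\frac{|\mu_1|}{2\pi}\log\frac1\e+O(1/q)$. Hence $q=(\lambda_1+o(1))\log\frac1\e$. In the same way, $p=(\lambda_2+o(1))\log\frac1\e$. By \eqref{masses},
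\[
\log\frac1\e=(1+o(1))\frac{pq}{2(p+q)}.
\]
Both $p\log N$ and $q\log M$ equal $2\log\frac1\e+O(\log q)$. So $\log M=\frac p{p+q}+o(1)$ and $\log N=\frac q{p+q}+o(1)$. Moreover,
\[
\int\nabla u\cdot\nabla v=\int u\,d\mu_2=(1+o(1))\,\frac{2\pi\lambda_2MN}p=(4\pi e+o(1))\,\frac{p+q}{pq}.
\]

It remains to show that $r_\O^\alpha,r_\O^\beta\to1$ in our normalization. By \eqref{herg}, $r_\O\ge1/4$. For an upper bound, let $\PP(z,\zeta)=\re\frac{\zeta+z}{\zeta-z}$. If $h$ is bounded in $\O$, then
\begin{equation}\label{trace}
-|\varphi'(\zeta)|\,(Gh)_\nu(\varphi(\zeta))=\frac1{2\pi}\int_\DD\PP(z,\zeta)\,hW\,dz\qquad\text{for a.e. }\zeta\in\de\DD.
\end{equation}
Indeed, both sides describe the balayage of $h\,dx$ on $\de\O$, where arclength and harmonic measure have the same null sets.

Use \eqref{poh} with $X=x-x^0$, where $x^0$ is the center of an inscribed disc. Then $X\cdot\nu\ge r_\O$, and \eqref{trace} gives
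\[
r_\O\,\frac{|\mu_1||\mu_2|}{4\pi^2}\int_{\de\DD}\frac{|d\zeta|}{|\varphi'|}\le(2+o(1))\int P=(1+o(1))\frac{|\mu_1||\mu_2|}{2\pi}.
\]
Since $1/\varphi'$ is bounded and holomorphic, the integral on the left is at least $2\pi$. So $r_\O\le1+o(1)$.

Every sequence thus has a subsequence along which the conclusions of Theorem \ref{est} hold, and the theorem follows. \qed

\section{The linearized system in a convex domain}

We keep the notation of Section \ref{secpeak}. The following description of the kernel at the limit profile is known for Liouville systems (see \cite{LZ}). We include a short proof of the form we need.

\begin{lemma}\label{kernel}
Every bounded solution of $-\D\Phi=e^V\Psi$, $-\D\Psi=\theta e^U\Phi$ in $\R^2$ is a linear combination of $(\de_1U,\de_1V)$, $(\de_2U,\de_2V)$ and $Z=(rU'+2,\,rV'+2)$.
\end{lemma}
\begin{proof}
Let $(f,g)$ be the radial factors of a Fourier mode of order $j\ge1$. Then $f=G_j(e^Vg)$ and $g=G_j(\theta e^Uf)$, where $G_j$ has the kernel $\frac1{2j}\big(\frac{\min(r,r')}{\max(r,r')}\big)^j$ with respect to $r'dr'$. The positive pair $(-U',-V')$ solves these equations for $j=1$. Since $G_j\le G_1$,
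\[
\int|f|\,\theta e^U|U'|\,r\,dr\le\int|g|\,e^V|V'|\,r\,dr\le\int|f|\,\theta e^U|U'|\,r\,dr.
\]
For $j\ge2$, equality forces $f=g=0$. For $j=1$, it forces $f$ to have one sign. After subtracting a multiple of $(U',V')$ we may assume $\int fe^UU'r\,dr=0$, and then $f=g=0$.

For $j=0$, subtract a multiple of $Z$ so that $f(0)=0$. If $g(0)>0$, then $f$ decreases and $g$ increases, and $rf'\le-c$ for $r\ge1$. So $f$ is unbounded. The case $g(0)<0$ is symmetric. Hence $g(0)=0$ and $f=g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove that all solutions are nondegenerate for $q\ge q_0(K)$. Suppose instead that \eqref{lin} has nontrivial solutions $(\phi,\psi)$ along our sequence. Set
\[
\omega=\frac{\phi_\nu}{u_\nu}+\frac{\psi_\nu}{v_\nu}\qquad\text{on }\de\O.
\]
By \eqref{trace} and \eqref{decay}, $\omega$ is a $C^2$ function of $\zeta\in\de\DD$.

\medskip\noindent\emph{Step 1. We claim that $\omega$ has at least three zeros.}
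Testing \eqref{lin} with $v$ and $u$ gives $\int v^p\psi=q\int u^q\phi$ and $\int u^q\phi=p\int v^p\psi$. So both integrals vanish. Let $X$ be constant or of the form $x^0-x$. Adding the identities \eqref{rellich} for $(u,\psi)$ and $(v,\phi)$, we get
\begin{equation}\label{orth}
\int_{\de\O}(X\cdot\nu)\,\omega\,u_\nu v_\nu=-\int_\O X\cdot\nabla(v^p\psi+u^q\phi)=0.
\end{equation}

Suppose $\omega$ has at most two zeros. If it does not change sign, take $x^0\in\O$. If it changes sign at two points whose chord meets $\O$, take for $X$ the field $Y$ of Lemma \ref{apex} for this chord. If the chord lies in $\de\O$, let $x^0$ be its midpoint. In each case $(X\cdot\nu)\,\omega$ has one sign and does not vanish almost everywhere. Since $u_\nu v_\nu>0$ almost everywhere, this contradicts \eqref{orth}.

\medskip\noindent\emph{Step 2. Removing the translations.}
The Hessian of $u$ at its maximum point is invertible, since $D^2U(0)$ is. So there is $\xi\in\R^2$ such that
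\[
(\phi_1,\psi_1)=(\phi-\de_\xi u,\ \psi-\de_\xi v)
\]
satisfies $\nabla\phi_1(0)=0$. Here $\de_\xi$ is the Euclidean derivative in $\O$, so $(\phi_1,\psi_1)$ solves the equations in \eqref{lin}. Put
\[
\eta=\frac{|\xi|}q,\qquad S=\|\phi_1\|_{L^\infty}+\|\psi_1\|_{L^\infty},\qquad A_1=\int_\DD\pa\psi_1\,dz,\qquad A_2=\int_\DD\pb\phi_1\,dz.
\]
Then $S+\eta>0$ and $|A_i|\le CS$.

Near $\de\O$ we have $|\nabla u|\le C/q$, because $|\varphi'|\ge1/4$. So $\phi_1$ differs from the potential of $\pa\psi_1$ by a harmonic function bounded by $C\eta$. The Green formula in $\DD$ and \eqref{decay} give
\begin{equation}\label{mono}
\Big|\phi_1(z)-\frac{A_1}{2\pi}\log\frac1{\e+|z|}\Big|\le S\,h(|z|/\e)+C\e^\delta S+C\eta\qquad\text{in }\DD.
\end{equation}
Here
\[
h(|y|)=C\int_{\R^2}\Big|\log\frac{1+|y|}{|y-y'|}\Big|\,\frac{dy'}{(1+|y'|)^{2+\delta}}
\]
is bounded and tends to $0$ at infinity. The same estimate holds for $\psi_1$ and $A_2$.

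\medskip\noindent\emph{Step 3. We claim that $A=A_1/|\mu_1|+A_2/|\mu_2|$ satisfies}
\begin{equation}\label{big}
|A|+|\xi|\ge\frac{c\,q\,(S+\eta)}{\log(1/\e)}.
\end{equation}
This is clear if $\eta\ge cS$. So we may assume $S=1$ and $\eta\to0$. Let $\kappa=\lim pM/(qN)$. The pair $(\phi_1(\e y),\kappa\psi_1(\e y))$ converges locally uniformly, with its gradient, to a bounded solution of the system in Lemma \ref{kernel}. The first component of the limit has zero gradient at the origin. So the limit is $c_0Z$ for some constant $c_0$.

By \eqref{mono} at $z=0$, the numbers $A_i\log(1/\e)$ are bounded. We evaluate \eqref{mono} at $z=\e y$, pass to the limit, and then let $|y|\to\infty$. This gives
\[
\frac{A_1}{2\pi}\log\frac1\e\to c_0(2-\lambda_1),\qquad\kappa\,\frac{A_2}{2\pi}\log\frac1\e\to c_0(2-\lambda_2).
\]
If $c_0=0$, then $\phi_1$ and $\psi_1$ tend to zero uniformly in $B_{\rho\e}$, for each $\rho$. By \eqref{mono}, they are at most $\sup_{[\rho,\infty)}h+o(1)$ in absolute value outside this ball. That contradicts $S=1$. So $c_0\ne0$. By \eqref{masses}, $A_1$ and $A_2$ then have the same sign and are of order $1/\log(1/\e)$. Since $|\mu_i|\le C/q$, the claim follows.

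\medskip\noindent\emph{Step 4. We claim that $\omega$ has at most two zeros.}
All error terms in this step are in $C^2(\de\DD)$. In that norm,
\[
\PP(z,\cdot)=1+O\Big(\frac{|z|}{(1-|z|)^4}\Big),\qquad\de_\xi\PP(z,\cdot)=2\re(\bar\zeta\xi)+O\Big(\frac{|\xi||z|}{(1-|z|)^4}\Big).
\]
We have $\pa\,\de_\xi v=W\de_\xi(v^p)$. An integration by parts in $\O$ and \eqref{decay} give
\[
\int_\DD\PP\,\pa\psi\,dz=\int_\DD\PP\,\pa\psi_1\,dz-\int\de_\xi\PP\,d\mu_1=A_1-2|\mu_1|\re(\bar\zeta\xi)+O\big(\e^\delta(S+\eta)\big).
\]
Also $\int\PP\,d\mu_1=|\mu_1|(1+O(\e^\delta))$. By \eqref{trace}, $\phi_\nu/u_\nu$ is the quotient of these two expressions. Adding the corresponding formula for $\psi_\nu/v_\nu$, we get
\[
\omega=A-4\re(\bar\zeta\xi)+O\big(\e^\delta q\,(S+\eta)\big).
\]
By \eqref{big}, $\omega/(|A|+|\xi|)$ converges in $C^2$ to a nonzero trigonometric polynomial of degree at most one. Such a polynomial has no zero, two simple zeros, or one zero at which its second derivative does not vanish. In each case $\omega$ eventually has at most two zeros. This contradicts Step 1, and nondegeneracy is proved.

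\medskip\noindent\emph{Step 5. Conclusion.}
Take $q_0$ so large that nondegeneracy holds, and that the error terms in Theorem \ref{est} are less than $1/2$. Fix $\O$ and $q\ge q_0$, and let $p$ vary in $[q/K,Kq]$. The solutions of \eqref{LE} are the nontrivial zeros of
\[
\mathcal F(p;u,v)=\big(u-G(v_+^p),\ v-G(u_+^q)\big)
\]
in the space of pairs of continuous functions vanishing on $\de\O$. This map is a compact perturbation of the identity, and it is $C^1$ in $(u,v)$.

By Theorem \ref{est}, the nontrivial zeros are bounded and stay away from $0$, so they form a compact set. At each of them the derivative of $\mathcal F$ in $(u,v)$ is injective, hence invertible. By the implicit function theorem, their number is finite and does not depend on $p$.

For $p=q$ we have
\[
\int_\O|\nabla(u-v)|^2=\int_\O(v^q-u^q)(u-v)\le0,
\]
so $u=v$. By \cite[Theorem 1.1]{BCDT}, for every $q>1$ and every bounded convex $\O\subset\R^2$, the equation $-\D u=u^q$ has exactly one positive solution in $C^2(\O)\cap C(\overline\O)$ which vanishes on $\de\O$. So the number of solutions is one.
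\end{proof}

\end{document}
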